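\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Xset}{\mathsf{X}}
\newcommand{\Yset}{\mathsf{Y}}
\newcommand{\Cset}{\mathsf{C}}
\newcommand{\Dset}{\mathsf{D}}
\newcommand{\Kset}{\mathsf{K}}
\newcommand{\Mcl}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Lk}[1]{\mathbf{L}^{\theta}\langle #1\rangle}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{A short proof of the consistency of maximum likelihood\\
in misspecified hidden Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

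\begin{abstract}
Suppose that a family of hidden Markov models on a general state space is
fitted by maximum likelihood to a stationary ergodic sequence, which need not
come from any member of the family. Douc and Moulines (2012) showed, under a
local Doeblin condition, that the estimator approaches the set of maximizers of
the limiting log-likelihood. We give a short proof of their theorem, under
slightly weaker assumptions. No coupling is used. Forgetting of the initial
distribution follows from Jensen's inequality and from the fact that a rank-one
kernel maps every signed measure to a measure of one sign.
\end{abstract}

\section{Introduction}

When a statistical model does not contain the law of the data, the natural
target of the maximum likelihood estimator (MLE) is the set of parameters that
are closest to this law in relative entropy. For independent data, convergence
to that target goes back to Huber~\cite{huber} and White~\cite{white}. For
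hidden Markov models (HMMs), in which a Markov chain is seen only through
conditionally independent noisy measurements, the question is harder, because
each term of the log-likelihood depends on the whole past. Mevel and
Finesso~\cite{mf} treated discrete hidden chains. Douc and Moulines~\cite{dm}
treated general state spaces, under assumptions designed to include linear
Gaussian and stochastic volatility models.

This paper gives a new proof of the main result of~\cite{dm}, their Theorem~2,
together with their Proposition~1, which constructs the limiting
log-likelihood. The proof rests on one elementary inequality for products of
kernels. This inequality shows that a certain double series converges, and both
results are read off from that series with Birkhoff's ergodic theorem. No
result on filter stability is quoted. As by-products, the threshold $2/3$ in
the assumptions of~\cite{dm} drops to $1/2$, and the observation densities are
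allowed to vanish.

Section~\ref{sec:problem} sets up the problem and compares our argument with
earlier ones. Section~\ref{sec:results} contains the assumptions and the
statements, and Section~\ref{sec:appl} an example. All proofs are in
Section~\ref{sec:proofs}.

\subsection*{Notation}
Kernels on a measurable space $(\Xset,\mathcal X)$ are nonnegative. A kernel
$A$ acts on bounded measurable functions by $Af(x)=\int A(x,\rmd x')f(x')$ and
on finite signed measures by $\sigma A=\int\sigma(\rmd x)A(x,\cdot)$. Both
actions preserve order. Products of kernels are compositions, and an empty
product is the identity. We call $A$ \emph{sub-Markov} if $A\one\le1$. We say
that $A$ has \emph{rank one} if $A(x,\cdot)=\psi(x)\lambda$ for a bounded
measurable function $\psi\ge0$ and a finite measure $\lambda\ge0$. Finally,
$y_a^b=(y_a,\dots,y_b)$.

\section{Problem statement}\label{sec:problem}

Let $(\Theta,d)$ be a compact metric space. Each $\theta\in\Theta$ specifies an
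HMM through a Markov kernel $Q^\theta$ on $(\Xset,\mathcal X)$ and observation
densities $g^\theta(x,\cdot)$ on a space $(\Yset,\mathcal Y)$. Put
\[
\Lk{y}(x,\rmd x')=g^\theta(x,y)\,Q^\theta(x,\rmd x'),\qquad
\Lk{y_a^b}=\Lk{y_a}\cdots\Lk{y_b}.
\]
For an initial distribution $\chi$, the likelihood and the predictive
likelihood are
\[
p_\chi^\theta(y_a^b)=\chi\Lk{y_a^b}\one,\qquad
p_\chi^\theta(y_b\mid y_a^{b-1})
=\frac{p_\chi^\theta(y_a^b)}{p_\chi^\theta(y_a^{b-1})},\qquad a\le b.
\]
Here the empty string has likelihood $1$, and $0/0=1$. We write $p_x^\theta$
when $\chi=\delta_x$. The data $(Y_k)_{k\in\mathbb Z}$ form a stationary
ergodic $\Yset$-valued sequence under a probability $\PP$, whose law need not
be that of an HMM. The MLE is any
\[
\hat\theta_{\chi,n}\in\argmax_{\theta\in\Theta}\,\ln p_\chi^\theta(Y_0^{n-1}).
\]

For well-specified HMMs, consistency was proved in increasing generality by
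Baum and Petrie~\cite{bp}, Leroux~\cite{leroux}, Douc, Moulines and
Ryd\'en~\cite{dmr}, and Douc, Moulines, Olsson and van Handel~\cite{dmov},
among others. The plan of~\cite{bp,dmr} is to show that the predictive
likelihood forgets the remote past, so that the log-likelihood is close to a
sum of stationary terms. This is also the plan of~\cite{dm} and of the present
paper. The obstacle is that the kernels mix only on a subset $\Cset$ of the
state space. Enlarging $\Cset$ makes excursions from it less likely, but
weakens the mixing at a rate over which one has no control.

Douc and Moulines overcome this with a coupling due to Kleptsyna and
Veretennikov~\cite{kv} and Douc, Fort, Moulines and Priouret~\cite{dfmp}. They
run two copies of the chain on $\Xset\times\Xset$, split the product kernel,
and sort pairs of paths by their number of consecutive visits to
$\Cset\times\Cset$, using a combinatorial lemma from~\cite{dfmp}. They prove
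consistency for data grouped into blocks, and then remove the grouping by a
second forgetting argument. This takes nine intermediate statements
(\cite{dm}, Proposition~5 to Lemma~13). The same coupling underlies the later
work of Douc, Moulines and Olsson~\cite{dmo} and of Gerber and
Whiteley~\cite{gw}. Ligonni\`ere~\cite{lig} obtains forgetting from a single
copy of the chain, but he assumes a minorization from every state and a
comparison of masses that is uniform in the time horizon. Neither is assumed
here.

Our argument differs from that of~\cite{dm} in three ways.
\begin{enumerate}
\item \emph{A majority of signs replaces the coupling.} We propagate one signed
measure. At each mixing step, the rank-one part of the kernel contributes a
measure of one sign. One of the two signs occurs at least half of the time, and
discarding those contributions gives a one-sided bound, which is enough.
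\item \emph{Jensen's inequality replaces the counting of visits.} What remains
is bounded by one value of a polynomial with nonnegative coefficients.
Jensen's inequality compares it with another value, for which a bound is
obvious.
\item \emph{One series replaces the passage through blocks.} The resulting
estimate applies to all long time intervals, whatever their endpoints, and is
summable over both endpoints. This gives at once the stationary limit, its
integrability and the uniform approximation of the log-likelihood.
\end{enumerate}
We have not seen the sign argument in this literature. The other ingredients
have well-known antecedents. Subtracting a rank-one minorant is the classical
splitting device, see~\cite{num}, and Jensen's inequality is used in a similar
way on generating functions of regeneration times, see~\cite{rt}. From
\cite{dfmp,dm} we keep the lower bound~\eqref{eq:lower} on the likelihood, and
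the idea of taking $\Cset$ large enough to beat it. The final compactness
argument is Wald's~\cite{wald}.

\section{Assumptions and main results}\label{sec:results}

As is implicit in~\cite{dm}, $Q^\theta$ and $g^\theta$ are jointly measurable
in all their arguments, including $\theta$, and the suprema and infima under
the expectation signs below are measurable functions of the observations.

\begin{defi}[\cite{dm}]
A set $\Cset\in\mathcal X$ is an \emph{$r$-local Doeblin set} if there are
functions $\epsilon_\Cset^\pm:\Yset^r\to(0,\infty)$ with the following
property. For each $\theta\in\Theta$ and $z\in\Yset^r$, one can find a
probability measure $\lambda$ carried by $\Cset$ and a measurable function
$\varphi\ge0$, both depending on $(\theta,z)$, such that
\begin{equation}\label{eq:doeblin}
\epsilon_\Cset^-(z)\,\varphi(x)\,\lambda\;\le\;\Lk{z}(x,\cdot\cap\Cset)
\;\le\;\epsilon_\Cset^+(z)\,\varphi(x)\,\lambda,\qquad x\in\Cset .
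\end{equation}
\end{defi}

\begin{itemize}
\item[(A1)] For some integer $r\ge1$ and some $\Kset\in\mathcal Y^{\otimes r}$,
the following three conditions hold.
\begin{itemize}
\item[(i)] $\PP[\,Y_0^{r-1}\in\Kset,\ Y_r^{2r-1}\in\Kset\,]>0$.
\item[(ii)] Each $\eta>0$ admits an $r$-local Doeblin set $\Cset$ with
$\inf_{z\in\Kset}\epsilon_\Cset^-(z)/\epsilon_\Cset^+(z)>0$ and
\begin{equation}\label{eq:outside}
\sup_{x\notin\Cset}p_x^\theta(z)\le\eta\sup_{x\in\Xset}p_x^\theta(z)<\infty,
\qquad\theta\in\Theta,\ z\in\Kset .
\end{equation}
\item[(iii)] Some nonempty $\Dset\in\mathcal X$ satisfies
$\PE\bigl[\ln^-\inf_{\theta}\inf_{x\in\Dset}
\Lk{Y_0^{r-1}}(x,\Dset)\bigr]<\infty$.
\end{itemize}
\item[(A2)] $\PE\bigl[\ln^+\sup_\theta\sup_x g^\theta(x,Y_0)\bigr]<\infty$.
\item[(A3)] There is an integer $n_0$ such that, for each $x\in\Xset$ and
$n\ge n_0$, the map $\theta\mapsto p_x^\theta(Y_0^n)$ is $\PP$-a.s.\
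continuous.
\end{itemize}
The admissible initial distributions are the probability measures in
\[
\Mcl=\Bigl\{\chi:\ \PE\Bigl[\ln^-\inf_{\theta\in\Theta}
\chi\Lk{Y_0^{r-1}}\one_\Dset\Bigr]<\infty\Bigr\}.
\]
By (A1)(iii), $\Mcl$ contains every $\chi$ with $\chi(\Dset)>0$.

\begin{rem}\label{rem:compare}
The assumptions of~\cite{dm} imply these. In place of (A1)(i), that paper
requires $\PP[Y_0^{r-1}\in\Kset]>2/3$, and by stationarity any probability
above $1/2$ gives (A1)(i). It also requires $g^\theta$ and $\varphi$ to be
positive. Its class $\Mcl(\Dset,r)$ imposes the condition defining $\Mcl$ on
$Y_0^{u-1}$ for every $u\in\{1,\dots,r\}$, so $\Mcl(\Dset,r)\subset\Mcl$. The
remaining conditions are the same. Hence the next two statements contain
Proposition~1 and Theorem~2 of~\cite{dm}.
\end{rem}

\begin{prop}\label{prop:limit}
Assume \textup{(A1)} and \textup{(A2)}. There are measurable functions
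$\pi_Y^\theta:\Yset^{\mathbb Z^-}\to\mathbb R$, $\theta\in\Theta$, such that,
for every $\theta\in\Theta$ and $\chi\in\Mcl$:
\begin{itemize}
\item[\textup{(i)}] $p_\chi^\theta(Y_0\mid Y_{-m}^{-1})\to
\pi_Y^\theta(Y_{-\infty}^0)$ $\PP$-a.s.\ as $m\to\infty$, and
$\PE\bigl|\ln\pi_Y^\theta(Y_{-\infty}^0)\bigr|<\infty$;
\item[\textup{(ii)}] $n^{-1}\ln p_\chi^\theta(Y_0^{n-1})\to
\ell(\theta):=\PE\bigl[\ln\pi_Y^\theta(Y_{-\infty}^0)\bigr]$ $\PP$-a.s.\ as
$n\to\infty$.
\end{itemize}
\end{prop}

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A3)}. Then $\ell$ is upper semicontinuous and, with
$\Theta^\star=\argmax_{\theta\in\Theta}\ell(\theta)$, every $\chi\in\Mcl$
satisfies
\[
\lim_{n\to\infty}d(\hat\theta_{\chi,n},\Theta^\star)=0,\qquad\PP\text{-a.s.}
\]
\end{theorem}

\begin{rem}
The proof in~\cite{dm} treats the sequence of blocks
$(Y_{ir}^{(i+1)r-1})_{i\in\mathbb Z}$ as ergodic, which does not follow from
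the ergodicity of $(Y_k)$. For instance, let $Y_k=k+U \bmod 4$ with $U$ uniform
on $\{0,1,2,3\}$, and let $r=4$. The set $\Kset=\{y_0^3:y_0\neq0\}$ has
probability $3/4$, yet on $\{U=0\}$ it contains none of the blocks. We apply
the ergodic theorem only to the one-step shift and its inverse, so periodic
data need no separate treatment.
\end{rem}

\section{Applications}\label{sec:appl}

By Remark~\ref{rem:compare}, any verification of the assumptions of~\cite{dm}
is also a verification of ours. We refer to Section~4 of that paper for linear
Gaussian, finite and nonlinear state space models, and add one example with
vanishing densities.

Let $\Xset=\{1,\dots,s\}$. Suppose that $Q^\theta(x,x')>0$ and
$g^\theta(x,y)\ge0$ are continuous in $\theta$, that (A2) holds, and that
$\PE[\ln^-\inf_\theta g^\theta(1,Y_0)]<\infty$. Thus state $1$ can account for
any observation, while the other states may have densities with bounded
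support. Then (A3) is clear, and (A1) holds with $r=1$, $\Kset=\Yset$,
$\Cset=\Xset$ and $\Dset=\{1\}$. Indeed, in~\eqref{eq:doeblin} one can take
$\lambda$ uniform, $\varphi=g^\theta(\cdot,z)$,
$\epsilon_\Cset^-=s\min_{\theta,x,x'}Q^\theta(x,x')$ and $\epsilon_\Cset^+=s$.
So Theorem~\ref{thm:main} applies whenever $\chi(\{1\})>0$.

\section{Proofs of Proposition~\ref{prop:limit} and Theorem~\ref{thm:main}}
\label{sec:proofs}

\subsection{An inequality for products of kernels}

Call a sub-Markov kernel $A$ \emph{$(\epsilon,\eta)$-mixing} if there are
kernels $M$, $S$ and a rank-one kernel $R$ such that
\[
A=M+S,\qquad \epsilon M\le R\le M,\qquad S\one\le\eta .
\]

\begin{lem}\label{lem:key}
Let $\epsilon>0$, $\eta\in(0,1/2)$ and $\alpha\in(0,1]$ satisfy
$\eta^\alpha\ge1-\epsilon$. Let $A=A_1\cdots A_m$ be a product of sub-Markov
kernels, at least $2k$ of which are $(\epsilon,\eta)$-mixing, where $k>0$ is
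real. Let $\mu,\nu$ be nonnegative measures of mass at most $1$, let
$f:\Xset\to[0,1]$ be measurable, and suppose that $\mu Af\ge q$ and
$\nu Af\ge q$ for some $q>(2\eta)^k$. Then
\[
\Bigl|\ln\frac{\mu Af}{\mu A\one}-\ln\frac{\nu Af}{\nu A\one}\Bigr|
\le-2\ln(1-\delta),\qquad\text{where }
\delta=\Bigl(\frac{(2\eta)^k}{q}\Bigr)^{\alpha}.
\]
\end{lem}

The mixing constant $\epsilon$ enters only through the exponent $\alpha$. This
is why it will not matter how fast $\epsilon$ deteriorates as $\eta\to0$.

\begin{proof}
Put $u=\mu Af/\nu Af$, $v=\mu A\one/\nu A\one$ and $c=\sqrt{uv}$. We must bound
$|\ln(u/v)|$. Consider the signed measures
\[
\sigma_i=(\mu-c\nu)A_1\cdots A_i,\qquad0\le i\le m .
\]

\emph{Signs.} For a mixing factor $A_i$, let $M_i,S_i,R_i$ be as in the
definition. Since $R_i$ has rank one, $\sigma_{i-1}R_i$ is a real multiple of a
nonnegative measure, so it is either $\le0$ or $\ge0$. Exchanging $\mu$ and
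$\nu$ leaves the statement unchanged and replaces each $\sigma_i$ by
$-\sigma_i/c$. We may therefore assume that $\sigma_{i-1}R_i\le0$ for all $i$
in a set $I$ of at least $k$ mixing indices.

Let $B_i=A_i-R_i$ for $i\in I$, and $B_i=A_i$ otherwise. Then
$\sigma_i\le\sigma_{i-1}B_i$ for every $i$. The $B_i$ are nonnegative kernels,
so these inequalities can be iterated:
\begin{equation}\label{eq:sign}
\mu A-c\,\nu A=\sigma_m\le\sigma_0B_1\cdots B_m\le\mu B_1\cdots B_m .
\end{equation}

\emph{Jensen's inequality.} Let $A_i(t)=tM_i+S_i$ for $i\in I$, and
$A_i(t)=A_i$ otherwise. Fix $h\in\{f,\one\}$ and set
\[
F(t)=\mu A_1(t)\cdots A_m(t)h .
\]
This is a polynomial in $t$ with nonnegative coefficients, and
\[
F(1)=\mu Ah\ge q,\qquad F(\eta)\le(2\eta)^k,\qquad
\mu B_1\cdots B_mh\le F(\eta^\alpha).
\]
The second bound holds because $A_i(\eta)\one\le2\eta$ for $i\in I$, and the
third because $M_i-R_i\le(1-\epsilon)M_i\le\eta^\alpha M_i$. Write
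$F(t)/F(1)=\sum_j\beta_jt^j$, where $(\beta_j)$ is a probability vector. By
concavity of $s\mapsto s^\alpha$,
\[
\frac{F(\eta^\alpha)}{F(1)}=\sum_j\beta_j(\eta^j)^\alpha
\le\Bigl(\sum_j\beta_j\eta^j\Bigr)^{\alpha}
=\Bigl(\frac{F(\eta)}{F(1)}\Bigr)^{\alpha}\le\delta .
\]
With~\eqref{eq:sign}, this gives $\mu Ah-c\,\nu Ah\le\delta\,\mu Ah$. The two
choices of $h$ yield $(1-\delta)\max(u,v)\le c=\sqrt{uv}$, that is,
$|\ln(u/v)|\le-2\ln(1-\delta)$.
\end{proof}

\subsection{Forgetting of the initial distribution}

Assume (A1) and (A2) from now on. \emph{We may suppose that $g^\theta\le1$.}
Indeed, let $G(y)=1\vee\sup_{\theta,x}g^\theta(x,y)$, so that $\ln G(Y_0)$ is
integrable by (A2). Remove the null set $\{G=\infty\}$ from $\Yset$ and replace
$g^\theta$ by $g^\theta/G$; we never use that $g^\theta(x,\cdot)$ integrates to
one. This divides $\Lk{y_a^b}$ by $\prod_{i=a}^bG(y_i)$, which depends on
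neither $\theta$ nor $x$. The assumptions, the class $\Mcl$ and the MLE are
unaffected. Predictive likelihoods of $Y_0$ are divided by $G(Y_0)$, and the
normalized log-likelihood decreases by $n^{-1}\sum_{i=0}^{n-1}\ln G(Y_i)$,
which tends a.s.\ to $\PE[\ln G(Y_0)]$. So both results transfer back to the
original model.

All the kernels $\Lk{y_a^b}$ are now sub-Markov.

\begin{lem}\label{lem:mixing}
For every $\eta>0$ there is $\epsilon>0$ such that $\Lk{z}\Lk{z'}$ is
$(\epsilon,\eta)$-mixing for all $z,z'\in\Kset$ and $\theta\in\Theta$.
\end{lem}

\begin{proof}
Take $\Cset$ from (A1)(ii) and
$\epsilon=\inf_\Kset\epsilon_\Cset^-/\epsilon_\Cset^+$. Write $L=\Lk z$ and
$L'=\Lk{z'}$. With $\varphi$ and $\lambda$ as in~\eqref{eq:doeblin}, put
\[
M(x,\cdot)=\one_\Cset(x)\int_\Cset L(x,\rmd x')L'(x',\cdot),\qquad
R(x,\cdot)=\one_\Cset(x)\,\epsilon_\Cset^-(z)\,\varphi(x)\;\lambda L' ,
\]
and $S=LL'-M$. By~\eqref{eq:doeblin}, $R$ has rank one and
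$\epsilon M\le R\le M$. By~\eqref{eq:outside}, $L\one$ and $L'\one$ are at most
$\eta$ outside $\Cset$. Hence $S\one(x)\le L\one(x)\le\eta$ for
$x\notin\Cset$, and $S\one(x)=\int_{\Cset^c}L(x,\rmd x')L'\one(x')\le\eta$ for
$x\in\Cset$.
\end{proof}

Write $\bL_{a,b}^\theta=\Lk{Y_a^{b-1}}$. For $\chi\in\Mcl$, the variables
\[
W_i^\chi=-\ln\inf_{\theta\in\Theta}\min\Bigl\{\chi\bL^\theta_{i,i+r}\one_\Dset,\
\inf_{x\in\Dset}\bL^\theta_{i,i+r}(x,\Dset)\Bigr\},\qquad i\in\mathbb Z,
\]
are nonnegative and integrable, and form a stationary ergodic sequence. Let
$a<b$ and $j=\lceil(b-a)/r\rceil$. Keeping only the paths that lie in $\Dset$
at times $a+r,\dots,a+jr$, we get, for all $\theta$,
\begin{equation}\label{eq:lower}
1\ge p_\chi^\theta(Y_a^{b-1})\ge\chi\bL^\theta_{a,a+jr}\one_\Dset
\ge\exp\Bigl(-\sum_{i=0}^{j-1}W^\chi_{a+ir}\Bigr)
\ge\exp\Bigl(-\sum_{i=a}^{b-1}W_i^\chi\Bigr).
\end{equation}
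In particular, almost surely, each of the nonpositive quantities
\[
\xi_\chi^\theta(a,b)=\ln p_\chi^\theta(Y_b\mid Y_a^{b-1}),\qquad a\le b,
\]
is a bounded function of $\theta$.

\begin{prop}\label{prop:series}
For all $\chi,\chi'\in\Mcl$,
\[
\Gamma_{\chi,\chi'}:=\sum_{a\le0}\ \sum_{b\ge0}\ \sup_{\theta\in\Theta}
\bigl|\xi_\chi^\theta(a,b)-\xi_{\chi'}^\theta(a-1,b)\bigr|<\infty,
\qquad\PP\text{-a.s.}
\]
\end{prop}

\begin{proof}
Call a time $i$ \emph{good} if $Y_i^{i+r-1}$ and $Y_{i+r}^{i+2r-1}$ both lie in
$\Kset$. Using (A1)(i), fix constants $\gamma$ and $w$ with
\[
0<4r\gamma<\PP[\,0\text{ is good}\,],\qquad w>\PE[W_0^\chi+W_0^{\chi'}].
\]
Define $\eta\in(0,1/2)$ by $(2\eta)^\gamma=e^{-w-1}$. Then take $\epsilon$ from
Lemma~\ref{lem:mixing}, and $\alpha\in(0,1]$ so small that
$\eta^\alpha\ge1-\epsilon$.

Apply Birkhoff's theorem forward and backward from time $0$. For $a\le0\le b$,
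the two error terms add up to $o(b-a)$. So, almost surely, whenever
$a\le0\le b$ and $n=b-a$ is large enough,
\[
\sum_{i=a-1}^{b}(W_i^\chi+W_i^{\chi'})\le wn
\qquad\text{and}\qquad
\#\{\text{good }i\in[a,b-2r]\}\ge4r\gamma n .
\]
Fix such a pair $(a,b)$ and any $\theta$. At least $2\gamma n$ of these good
times lie in one residue class modulo $2r$, and the corresponding windows
$[i,i+2r)$ are disjoint subsets of $[a,b)$. By Lemma~\ref{lem:mixing},
$A=\bL^\theta_{a,b}$ is thus a product of sub-Markov kernels, at least
$2\gamma n$ of which are $(\epsilon,\eta)$-mixing. Apply Lemma~\ref{lem:key}
with
\[
\mu=\chi,\qquad\nu=\chi'\bL^\theta_{a-1,a},\qquad f=g^\theta(\cdot,Y_b),\qquad
k=\gamma n,\qquad q=e^{-wn}.
\]
This is allowed because $\mu Af=p_\chi^\theta(Y_a^b)$ and
$\nu Af=p_{\chi'}^\theta(Y_{a-1}^b)$ are at least $q$ by~\eqref{eq:lower}, and
$(2\eta)^k/q=e^{-n}$. We obtain
\[
\bigl|\xi_\chi^\theta(a,b)-\xi_{\chi'}^\theta(a-1,b)\bigr|
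\le-2\ln(1-e^{-\alpha n}).
\]
There are $n+1$ pairs $a\le0\le b$ with $b-a=n$, so these bounds are summable.
The finitely many remaining terms of the series are finite
by~\eqref{eq:lower}.
\end{proof}

\subsection{Convergence of the likelihood and of the MLE}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Fix $\chi_0\in\Mcl$ and define
\[
\pi_Y^\theta(y_{-\infty}^0)
=\limsup_{m\to\infty}p_{\chi_0}^\theta(y_0\mid y_{-m}^{-1}),\qquad
\xi_b^\theta=\ln\pi_Y^\theta(Y_{-\infty}^b)\le0 .
\]
Let $\chi\in\Mcl$. Since $\Gamma_{\chi,\chi}<\infty$, for each $b\ge0$ the
sequence $\xi_\chi^\theta(a,b)$ converges as $a\to-\infty$, uniformly in
$\theta$. Since $\Gamma_{\chi,\chi_0}<\infty$, its limit is $\xi_b^\theta$.
This proves the convergence in (i).

Next, $\ln p_\chi^\theta(Y_0^{n-1})=\sum_{b=0}^{n-1}\xi_\chi^\theta(0,b)$ and
$\xi_\chi^\theta(0,b)-\xi_b^\theta
=\sum_{a\le0}\{\xi_\chi^\theta(a,b)-\xi_\chi^\theta(a-1,b)\}$. Therefore
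\begin{equation}\label{eq:approx}
\sup_{n\ge1}\ \sup_{\theta\in\Theta}\
\Bigl|\ln p_\chi^\theta(Y_0^{n-1})-\sum_{b=0}^{n-1}\xi_b^\theta\Bigr|
\le\Gamma_{\chi,\chi}<\infty,\qquad\PP\text{-a.s.}
\end{equation}
The sequence $(\xi_b^\theta)_b$ is stationary, ergodic and nonpositive, and
Birkhoff's theorem holds for variables of one sign without any integrability
assumption. Hence $n^{-1}\ln p_\chi^\theta(Y_0^{n-1})$ tends a.s.\ to
$\PE[\xi_0^\theta]\in[-\infty,0]$. By~\eqref{eq:lower}, this limit is at least
$-\PE[W_0^\chi]>-\infty$. This proves both (ii) and the integrability in (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge n_0$. By (A3) and Fubini's theorem, almost surely the map
$\theta\mapsto p_x^\theta(Y_0^n)$ is continuous for $\chi$-almost every
$x$.\footnote{The set of $(x,\omega)$ where continuity fails is
$\bigcup_j\bigcap_kN_{j,k}$, where $N_{j,k}$ is the projection along $\Theta^2$
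of the measurable set
$\{d(\theta,\theta')<1/k,\ |p_x^\theta(Y_0^n)-p_x^{\theta'}(Y_0^n)|>1/j\}$.
The projection of a product-measurable set along a Polish factor is universally
measurable (\cite{cohn}, Proposition~8.4.4), so Fubini's theorem applies to the
completion of $\chi\otimes\PP$.}
By dominated convergence, $\theta\mapsto p_\chi^\theta(Y_0^n)$ is a.s.\
continuous. By stationarity, so is $\theta\mapsto\xi_\chi^\theta(a,b)$ when
$b-a>n_0$, and hence so is the uniform limit $\theta\mapsto\xi_b^\theta$.

For an open ball $U\subset\Theta$, put
$\bar\ell(U)=\PE[\sup_{\theta\in U}\xi_0^\theta]$. Then
$\sup_U\ell\le\bar\ell(U)\le0$. By continuity and monotone convergence,
$\bar\ell(U)$ decreases to $\ell(\theta_0)$ as $U$ shrinks to its center
$\theta_0$. Thus $\ell$ is upper semicontinuous, and it attains its maximum at
some $\theta^\star$.

Let $\rho>0$ and $\Xi=\{\theta:d(\theta,\Theta^\star)\ge\rho\}$, a compact set
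which we may suppose nonempty. Each point of $\Xi$ is the center of a ball $U$
with $\bar\ell(U)<\ell(\theta^\star)$, and finitely many such balls
$U_1,\dots,U_J$ cover $\Xi$. By~\eqref{eq:approx} and Birkhoff's theorem,
almost surely,
\begin{align*}
\limsup_{n\to\infty}\ \sup_{\theta\in\Xi}\frac1n\ln p_\chi^\theta(Y_0^{n-1})
&\le\max_{j\le J}\ \lim_{n\to\infty}\frac1n\sum_{b=0}^{n-1}
\sup_{\theta\in U_j}\xi_b^\theta=\max_{j\le J}\bar\ell(U_j)\\
&<\ell(\theta^\star)
=\lim_{n\to\infty}\frac1n\ln p_\chi^{\theta^\star}(Y_0^{n-1}).
\end{align*}
So $\hat\theta_{\chi,n}\notin\Xi$ for all large $n$. Letting $\rho$ run through
$1,1/2,1/3,\dots$ finishes the proof.
\end{proof}

\end{document}
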